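\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Limits of Quantum Advantage in Distributed Sensing with Noisy Bell Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that noisy network links limit the quantum advantage in distributed sensing by an amount that does not depend on the number of sensors. For estimating the average of $d$ local parameters, we bound the Fisher information of every protocol that starts from full-rank links. The bound allows arbitrary probe states, distillation, classical communication, and free postselection before sensing. Suppose each sensor shares $m$ Werner pairs of fidelity $F\geq5/8$ with relay nodes, and only local operations and classical communication are used. Then the largest advantage over local sensing, among networks of all sizes, lies between $(r-3)^m/4$ and $(r^m+6)/4$, where $r=(1+2F)/(2-2F)$. The two bounds agree as $F\to1$, including the prefactor. We further classify all entangled two-qubit link states. Two pairs per sensor give Heisenberg scaling if the kernel of the state contains a product vector, and $\Theta(\log d)$ pairs per sensor are necessary and sufficient otherwise.
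\end{abstract}

\maketitle

\section{Introduction}
Distributed quantum sensing (DQS) is among the main intended uses of quantum networks~\cite{kimble,wehner}, with proposed applications from clock networks~\cite{komar} to dark matter searches~\cite{brady}. Under ideal conditions, a GHZ state shared by $d$ nodes estimates the average of their phases with a variance $d$ times smaller than that of the best local strategy~\cite{proctor,eldredge}. Noise in the signal has also been analyzed~\cite{sekatski}. However, remote entanglement is itself imperfect~\cite{knaut,liu}, and the study of this source of error is more recent. Zang \textit{et al.}~\cite{zang} derived conditions under which a noisy GHZ probe keeps an advantage, and estimated the Bell pair fidelity needed to assemble one. Van Milligen \textit{et al.}~\cite{vanmilligen} compared GHZ-based protocols, with and without distillation, on a star network of Werner pairs. Both works fix a family of probe states, so they leave open how much better the same pairs could be used. Yang, Yadin and Xu~\cite{yang} proved a bound for all probe states, but only for nodes that do not communicate while preparing the probe (see also~\cite{neumann}). This excludes teleportation and distillation. In this work, we ask how large an advantage \textit{any} protocol can extract from a given set of noisy links.

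We begin with the estimation task, which is that of Ref.~\cite{zang}. Sensor node $i=1,\dots,d$ is exposed to $e^{-ix_iH_i}$, where the eigenvalues of $H_i$ lie in an interval of length $n$. The standard example, which our protocols use, is the collective spin of $n$ qubits. The objective is $\theta=\sum_ix_i/\sqrt d$. For a protocol with Fisher information matrix $\F$ with respect to $x$, we define the relative advantage
\begin{equation}\label{eq:eta}
\eta=\frac{1}{n^2}\min\Big\{u^T\F u:\ \sum_iu_i=\sqrt d\Big\}.
\end{equation}
The minimum accounts for the other combinations of the $x_i$ being unknown. The Cram\'er-Rao bound for $\mu$ independent runs is $\mathrm{Var}(\hat\theta)\geq1/(\mu n^2\eta)$. The best local strategy has $\eta=1$, and an ideal GHZ state has the largest possible value $\eta=d$~\cite{proctor}. We refer to $\eta=\Omega(d)$ as Heisenberg scaling.

The network consists of the sensors and any number of relay nodes, which see no signal and may share arbitrary states among themselves. A \textit{link} is a bipartite state shared by a sensor and another node, and different links are independent. In one run, sensor $i$ has $m_i$ links, and it is linked to $\Delta_i\leq m_i$ other sensors. We write $\bar m$ for the average of the $m_i$. A run has three steps.

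(i) The nodes prepare a probe state by any operation whose Kraus operators are products over the nodes. This includes all local operations and classical communication (LOCC), with ancillas of any finite dimension. They may postselect, and rejected attempts cost nothing.

(ii) The signal acts. It may be divided into slices, with further operations of the same kind in between, as long as the spectral widths at each sensor add up to at most $n$. No run is rejected once the signal has started.

(iii) The nodes measure. We consider both \textit{separable} measurements, which include all LOCC measurements, and arbitrary \textit{joint} measurements, which lead to the quantum Fisher information (QFI).

In Sec.~\ref{sec:upper} we bound the advantage of all such protocols. In Sec.~\ref{sec:werner} we give an explicit protocol for Werner pairs and show that it is asymptotically optimal at high fidelity. We then determine in Sec.~\ref{sec:class} which two-qubit link states allow Heisenberg scaling with a bounded number of pairs per sensor. Sec.~\ref{sec:conclusion} discusses the scope of the results and what remains open.

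\section{Upper bound on quantum advantage}\label{sec:upper}
The bound depends on one number per sensor, which measures how far its links are from being maximally mixed.

\subsection{Bound on the Fisher information}
Let $\rho_i$ be the joint state of the links of sensor $i$. It acts on $A_iB_i$, where $B_i$ comprises the halves held by the sensor and $A_i$ the opposite halves. If these links have full rank, we define their \textit{contrast}
\begin{equation}\label{eq:kappa}
\kappa_i=\frac{\max_{a,b}\bra{a,b}\rho_i\ket{a,b}}{\lambda_{\min}(\rho_i)},
\end{equation}
where the maximum is over unit vectors $a\in A_i$ and $b\in B_i$. It is at most the product of the ratios $\lambda_{\max}/\lambda_{\min}$ of the individual links.

\begin{theorem}\label{thm:upper}
On any network with full-rank links, every protocol satisfies
\begin{equation}\label{eq:main}
\F\leq n^2\diag\big[(\Delta_i+1)g_i\big]_{i=1}^d,
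\end{equation}
with $g_i=\kappa_i$ for joint measurements and $g_i=(\kappa_i+6)/4$ for separable measurements.
\end{theorem}
The proof is in App.~\ref{app:upper}, and its idea is as follows. However the nodes filter their links, a fraction at least $1/\kappa_i$ of the probe comes from the event that all links of sensor $i$ were maximally mixed. On this event, the environment holds a purification of $A_i$. It can therefore imitate the correlations between $H_i$ and the rest of the network. Once we subtract the imitation, the contributions of sensors that share no link are orthogonal, so they add as $d$ and not as $d^2$.

\subsection{Comparison with the optimal local strategy}
Inserting Eqn.~\ref{eq:main} into Eqn.~\ref{eq:eta} gives a harmonic mean,
\begin{equation}\label{eq:harmonic}
\eta\leq\Big[\frac1d\sum_{i=1}^d\frac{1}{(\Delta_i+1)g_i}\Big]^{-1}.
\end{equation}
A few well-connected nodes thus cannot make up for the others.

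For concreteness, consider the Werner pair $\rho=V\ket{\Phi^+}\bra{\Phi^+}+(1-V)I/4$ with fidelity $F=(1+3V)/4\in(1/2,1)$. We define
\begin{equation}\label{eq:r}
r=\frac{1+V}{1-V}=\frac{1+2F}{2(1-F)}.
\end{equation}
Then $\rho\propto I+(r-1)\ket\Omega\bra\Omega$ with $\ket\Omega=\ket{00}+\ket{11}$. In the expansion of the $m$-th tensor power, the term with $\ket\Omega\bra\Omega$ on a subset $S$ of the links has expectation $(r-1)^{|S|}\Tr[a_S^Tb_S]\leq(r-1)^{|S|}$, where $a_S$ and $b_S$ are the reduced states of $a$ and $b$. Equality holds for $a=b=\ket{0\dots0}$, so $\kappa_i=r^{m_i}$. A harmonic mean is at most the geometric mean, and $\ln(m+1)$ is concave. Hence on every topology, and even with joint measurements,
\begin{equation}\label{eq:average}
\eta\leq(\bar m+1)\,r^{\bar m}.
\end{equation}

This settles the scaling for the resources considered in Ref.~\cite{zang}, where a center sensor shares one pair with each of the other $d-1$ sensors. Fixing the parameter of the center makes it a relay, and we may take $u$ uniform on the other sensors. For Werner pairs this gives $\eta\leq\frac{d}{d-1}\frac{r+6}{4}$ for LOCC protocols and $\eta\leq\frac{d}{d-1}r$ for the QFI. No choice of probe state makes the advantage grow without bound.

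We do not use the closed-form QFI of Ref.~\cite{zang}. That formula is correct for the depolarized and dephased GHZ states analyzed there, but not for all GHZ-diagonal states. For example, it assigns $\eta=d$ to $(I+X^{\otimes d})/2^d$, which is a mixture of product states.

\subsection{Relation to earlier bounds}
Our proof uses the freedom in choosing a purification to cancel cross terms. This is the idea of the channel extension method~\cite{fujiwara,escher,demkowicz,zhoujiang}, which has also been applied to noisy local readout~\cite{len}. Those bounds assume that a specified noisy channel acts on each probe. In our setting, the noise is followed by a collective filter that the protocol chooses, that may almost always fail, and that may act on links between two sensors. The new step is a cancellation whose cost is uniform over all filters, together with a sharper version for separable measurements.

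The factor $\Delta_i+1$ comes from a sparse Gram matrix, in the spirit of Ref.~\cite{yang}. That work forbids communication but allows pure sources. Once communication is allowed, noise is essential, since a tree of perfect Bell pairs yields a GHZ state. It is known that finitely many noisy pairs cannot in general be purified perfectly~\cite{kent}. That fact alone does not bound $\eta$, as Sec.~\ref{sec:class} will show.

\section{Optimal quantum advantage with Werner pairs}\label{sec:werner}
We now turn to achievability. We use a star network in which every sensor is linked to one relay.

\subsection{Teleporting a squeezed probe}
The following protocol needs only single-qubit readout. The relay prepares a spin-squeezed state and teleports it to those sensors that report a usable pair.
\begin{proposition}\label{prop:protocol}
Suppose each sensor independently obtains, with heralded probability $p>0$, a Bell-diagonal pair with the relay that has $\langle XX\rangle=b$ and $\langle ZZ\rangle=c$. Then an LOCC protocol without postselection achieves
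\begin{equation}\label{eq:finite}
\eta\geq\frac{p^2b^2}{4\,[\,p(1-c^2)+c^2/d\,]}.
\end{equation}
If $|c|<1$, such protocols also achieve $\liminf_{d\to\infty}\eta\geq pb^2/(1-c^2)$.
\end{proposition}
The proof is in App.~\ref{app:protocol}. The use of squeezing against independent noise is standard~\cite{wineland,ulam}. What matters here is that $b$ and $c$ play different roles. Errors that reduce $c$ add noise, whereas errors that reduce $b$ only weaken the signal.

This suggests spending all $m$ pairs on $c$. The sensor and the relay each apply CNOT gates from their first qubit to the other $m-1$, measure those in the $Z$ basis, and succeed if their outcomes agree. This is the $m$-pair form of the recurrence step of Refs.~\cite{bbpssw,deutsch}. For Werner pairs, App.~\ref{app:protocol} gives
\begin{equation}\label{eq:pbc}
p=\frac{r^m+1}{(r+1)^m},\quad b=\frac{(r-1)^m}{r^m+1},\quad c=\frac{r^m-1}{r^m+1}.
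\end{equation}

\subsection{Comparison with the upper bound}
Consider networks in which each sensor has $m\geq1$ Werner pairs, all shared with relays. Let $\eta^*(d,m)$ be the supremum of $\eta$ over LOCC protocols on such networks, and let $\eta^*(m)=\sup_d\eta^*(d,m)$. Theorem~\ref{thm:upper} with $\Delta_i=0$ and Proposition~\ref{prop:protocol} yield our main quantitative result.
\begin{theorem}\label{thm:werner}
For all $d$ and $m$,
\begin{equation}\label{eq:sandwichd}
\frac{V^{2m}}{8}\min\Big\{d,\frac{r^m}{4}\Big\}\leq\eta^*(d,m)\leq\min\Big\{d,\frac{r^m+6}{4}\Big\},
\end{equation}
and
\begin{equation}\label{eq:sandwich}
\frac{1+r^{-m}}{4}\left[\frac{(r-1)^2}{r+1}\right]^m\leq\eta^*(m)\leq\frac{r^m+6}{4}.
\end{equation}
The lower bounds need no postselection, while the upper bounds allow it.
\end{theorem}
Since $(r-1)^2/(r+1)>r-3$, Eqn.~\ref{eq:sandwich} implies
\begin{equation}
1-\frac{3m}{r}\leq\frac{4\,\eta^*(m)}{r^m}\leq1+\frac{6}{r^m}.
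\end{equation}
For every fixed $m$, the optimum over all LOCC protocols is therefore
\begin{equation}
\eta^*(m)\sim\frac14\left[\frac{3}{2(1-F)}\right]^m\quad\text{as }F\to1.
\end{equation}
For $m=1$ the two sides of Eqn.~\ref{eq:sandwich} differ by less than $2$ at every fidelity. For finite $d$, Eqn.~\ref{eq:sandwichd} fixes the optimum up to a constant factor as long as $m(1-F)$ is bounded.

\begin{table}[t]
\caption{\label{tab:values}Range of the optimal advantage $\eta^*(m)$ allowed by Eqn.~\ref{eq:sandwich}, rounded outward.}
\begin{ruledtabular}
\begin{tabular}{cccc}
 & $m=1$ & $m=2$ & $m=3$\\
\colrule
$F=0.9$ & 3.01--5 & 31.8--50.5 & 357--688\\
$F=0.99$ & 36.7--38.8 & 5331--5552 & (7.78--8.27)$\times10^5$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:values} lists some values. For comparison, the GHZ blocks of size $k$ in Ref.~\cite{vanmilligen} use one pair per sensor and have QFI advantage $k\,2^kV^{2k}/[(1+V)^k+(1-V)^k]$. At $F=0.9$ this stays below $1.7$ for every $k$.

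Notably, the pair in Eqn.~\ref{eq:pbc} has Bell fidelity $[r^m+(r-1)^m]/(2r^m+2)$, which tends to $1/2$ as $m$ grows. For $F>5/8$ the advantage nevertheless grows exponentially in $m$. The fidelity of the processed pairs is thus a poor guide to their value for sensing.

\section{Link states that allow Heisenberg scaling}\label{sec:class}
Theorem~\ref{thm:upper} assumes full rank. For two-qubit links we can remove this assumption and identify exactly when the limit disappears.
\begin{theorem}\label{thm:class}
Let every link be a copy of an entangled two-qubit state $\rho$.
\begin{enumerate}
\item[(a)] If the kernel of $\rho$ contains a nonzero product vector, then a star network with two pairs per sensor achieves $\eta\geq c_\rho d$ for a constant $c_\rho>0$. It uses only LOCC and no postselection.
\item[(b)] Otherwise there is a constant $\lambda\geq1$, depending only on $\rho$, such that every protocol on every network has $\eta\leq4(\bar m+1)\lambda^{2\bar m}$, even with joint measurements. Heisenberg scaling then requires $\bar m=\Omega(\log d)$, and $O(\log d)$ pairs per sensor suffice.
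\end{enumerate}
\end{theorem}
The proof is in App.~\ref{app:class}. The sufficiency in (b) follows from standard distillation and coding. The protocol in (a) reduces the noise to a single Pauli error that is transverse to the signal, a case known to be benign~\cite{chaves,duer,kessler}. A related multicopy activation holds for states supported on $\ket{0\dots0}$ and $\ket{1\dots1}$~\cite{trenyi}.

Case (a) includes every entangled state of rank at most two. One example is the dephased Bell pair, which cannot be purified perfectly from finitely many copies because its support is spanned by product vectors. Case (b) includes all entangled states of full rank and all entangled Bell-diagonal states of rank three, so a rank deficiency is not enough.

The criterion can depend on which Bell state is sent. If both halves undergo amplitude damping of strength strictly between $0$ and $1$, then $(\ket{01}+\ket{10})/\sqrt2$ keeps $\ket{11}$ in its kernel and falls under (a). In contrast, $(\ket{00}+\ket{11})/\sqrt2$ acquires full rank and falls under (b).

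\section{Conclusion and discussion}\label{sec:conclusion}
In summary, we have bounded the advantage of DQS over all protocols in terms of the links they consume. For Werner pairs and LOCC the bound is asymptotically exact at high fidelity, and for two-qubit links we have a complete criterion for Heisenberg scaling with boundedly many pairs per sensor. Earlier no-go results for metrology rest on noise in the sensing dynamics or the readout~\cite{demkowicz,len,cedillo}. Ours holds even when both are perfect, and local imperfections can only lower the advantage further.

The number $m$ counts the pairs that a sensor processes within one run. If quantum states are carried over between runs, those runs count as a single one. The requirement of $\log d$ pairs is therefore a condition on block size and not on the long-term entanglement rate. As usual for Fisher information, the results concern estimation near a known working point.

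Some questions remain open. At fixed $F$ and large $m$, we locate the base of the exponential growth only between $(r-1)^2/(r+1)$ and $r$, and this interval is wide near $F=1/2$. Our matching protocol uses a relay that holds $md$ qubits. We have not determined the best advantage of networks without relays, nor whether the factor $\Delta_i+1$ is needed. The classification of link states in higher dimensions is also open.

\appendix
\onecolumngrid

\section{Details for the upper bound}\label{app:upper}
We first prove Theorem~\ref{thm:upper} for a signal applied in one slice, and then extend the proof to several slices.

\subsection{Reductions and notation}
We merge all relays into one node, which only enlarges the set of protocols. We take the working point to be $x=0$, since known local unitaries can be absorbed into the protocol. The outcomes of the preparation have probabilities independent of $x$. Revealing which Kraus operator occurred can only increase $\F$, and turns it into an average over the accepted Kraus operators. It is therefore enough to treat the probe state
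\begin{equation}
\varrho=KRK^\dagger/\N,\qquad K=\bigotimes_jK_j,\qquad \N=\Tr[KRK^\dagger]>0.
\end{equation}
Here $R$ is a positive multiple of the joint state of all links, $j$ runs over all nodes, and $K_j$ maps the link halves at node $j$ to everything that this node holds afterwards.

We write $H_i=\frac n2h_i+\text{const}$ with $\|h_i\|\leq1$, and set
\begin{equation}
M_j=K_j^\dagger K_j,\qquad T_i=K_i^\dagger h_iK_i,\qquad\text{so that}\quad -M_i\leq T_i\leq M_i.
\end{equation}
We rescale the $K_i$ so that $\Tr M_i=1$. Let $R_i$ be the factor of $R$ on $A_iB_i$, so that $R=R_i\otimes R_{\bar i}$. We call distinct sensors $i,j$ \textit{unlinked} if they share no link. In that case $A_i,B_i,A_j,B_j$ are four disjoint systems and $R=R_i\otimes R_j\otimes R_{\overline{ij}}$. For an operator $O$ on $A_i$ we define the positive linear functional
\begin{equation}\label{eq:functional}
\langle O\rangle_i=\frac1\N\Tr\Big[(O\otimes R_{\bar i})\bigotimes_{j\neq i}M_j\Big],\qquad\text{which satisfies}\quad\big\langle\Tr_{B_i}[M_iR_i]\big\rangle_i=1.
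\end{equation}

When the links have full rank, we scale each of them to have smallest eigenvalue $1$. Then $R_i=I+Q$ with $Q\geq0$. Dropping the index $i$ on $Q$ and $\kappa$, we define two Hermitian operators on $A_i$,
\begin{equation}\label{eq:we}
w=\Tr_{B_i}[M_iQ],\qquad e=\Tr_{B_i}[T_iQ].
\end{equation}
They obey $-w\leq e\leq w$ and $\langle1+w\rangle_i=1$. By Eqn.~\ref{eq:kappa} and $\Tr M_i=1$, we also have $0\leq w\leq\kappa-1$.

\begin{lemma}\label{lem:basic}
(a) Let $\Gamma$ be a real positive semidefinite matrix with $\Gamma_{ii}\leq g_i$, and with $\Gamma_{ij}=0$ for unlinked $i,j$. Then $\Gamma\leq\diag[(\Delta_i+1)g_i]$.
(b) The operators in Eqn.~\ref{eq:we} satisfy $e^2\leq(\kappa-1)w$ and $e(1-w/\kappa)e\leq\kappa w/4$.
\end{lemma}
\begin{proof}
For (a), apply $2|u_iu_j\Gamma_{ij}|\leq u_i^2\Gamma_{ii}+u_j^2\Gamma_{jj}$ to each linked pair. For (b), write $e=w^{1/2}Cw^{1/2}$ with $C$ Hermitian and $\|C\|\leq1$. Then $ef(w)e=w^{1/2}C\,wf(w)\,Cw^{1/2}$. Now use $w\leq\kappa-1$ for $f=1$, and $w(1-w/\kappa)\leq\kappa/4$ for $f=1-w/\kappa$.
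\end{proof}
In both cases below we construct a matrix $\Gamma$ as in Lemma~\ref{lem:basic}(a) with $\F\leq n^2\Gamma$.

\subsection{Joint measurements}
The next lemma does not assume full rank, and we will use it again in App.~\ref{app:class}. Its hypothesis plays the role of the Hamiltonian-in-Kraus-span condition~\cite{demkowicz,zhoujiang}. Inverses are taken on the support.
\begin{lemma}\label{lem:joint}
For each sensor, let $L_i$ be a Hermitian operator supported on the range of $R_i$, with $\Tr_{B_i}[M_iL_i]=\Tr_{B_i}[T_iR_i]$. Define
\begin{equation}
E_i=R_i^{-1/2}L_iR_i^{-1/2},\qquad \Xi_i=h_iKR^{1/2}-KR^{1/2}E_i,\qquad \Gamma_{ij}=\mathrm{Re}\Tr[\Xi_i^\dagger\Xi_j]/\N.
\end{equation}
Then every measurement has $\F\leq n^2\Gamma$, and $\Gamma_{ij}=0$ for unlinked $i,j$.
\end{lemma}
\begin{proof}
Fix a real vector $u$. Put $G=KR^{1/2}/\sqrt\N$ and $\dot G=-i\frac n2\sum_iu_i\Xi_i/\sqrt\N$. Then $\varrho=GG^\dagger$. Since the $E_i$ are Hermitian, they cancel in $\dot GG^\dagger+G\dot G^\dagger$, which therefore equals the derivative $\partial_u\varrho=-i[\sum_iu_iH_i,\varrho]$. For any POVM element $\Pi$, the Cauchy-Schwarz inequality gives $(\Tr[\Pi\,\partial_u\varrho])^2\leq4\Tr[\Pi\varrho]\Tr[\dot G^\dagger\Pi\dot G]$. Dividing by $\Tr[\Pi\varrho]$ and summing over outcomes yields $u^T\F u\leq4\Tr[\dot G^\dagger\dot G]=n^2u^T\Gamma u$.

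For unlinked $i,j$, we expand $\Tr[\Xi_i^\dagger\Xi_j]$ into four terms and use $R^{1/2}E_iR^{1/2}=L_i\otimes R_{\bar i}$ and $R^{1/2}E_jE_iR^{1/2}=L_i\otimes L_j\otimes R_{\overline{ij}}$. Tracing out $B_i$ and $B_j$ first, we find
\begin{equation}
\Tr[\Xi_i^\dagger\Xi_j]=\Tr\Big[(N_i\otimes N_j\otimes R_{\overline{ij}})\bigotimes_{k\neq i,j}M_k\Big],\qquad N_i=\Tr_{B_i}[T_iR_i-M_iL_i]=0.\qedhere
\end{equation}
\end{proof}

For full-rank links, let $\tau=\Tr T_i$ and choose $L_i=(\tau+e)\otimes I_{B_i}$. The hypothesis holds because $\Tr_{B_i}[T_iR_i]=\tau+e$ and $\Tr M_i=1$. Using $h_i^2\leq1$, $R_i^{-1}\leq I$ and Lemma~\ref{lem:basic}(b), we obtain
\begin{align}
\Gamma_{ii}&=\Big\langle\Tr_{B_i}\big[K_i^\dagger h_i^2K_iR_i-2T_iL_i+M_iL_iR_i^{-1}L_i\big]\Big\rangle_i\nonumber\\
&\leq\big\langle1+w-2\tau(\tau+e)+(\tau+e)^2\big\rangle_i
=\big\langle1+w+e^2-\tau^2\big\rangle_i\leq\langle1+\kappa w\rangle_i\leq\kappa.
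\end{align}
Together with Lemma~\ref{lem:basic}(a), this proves Eqn.~\ref{eq:main} with $g_i=\kappa_i$.

\subsection{Separable measurements}
Refining a measurement can only increase $\F$. We may therefore assume that its elements are $\bigotimes_j\Pi_j^y$, where $\Pi_j^y=\ket{\chi_j^y}\bra{\chi_j^y}$ with unnormalized vectors, and $\sum_y\bigotimes_j\Pi_j^y=I$. We will use the following consequence. If an expression is real-linear in each $\Pi_j^y$, then its sum over $y$ equals its value at $\Pi_j=I$ for all $j$.

We suppress the label $y$ and set $\phi_j=K_j^\dagger\chi_j$, $\phi_i'=K_i^\dagger h_i\chi_i$, and $\Phi=\bigotimes_j\phi_j$. Let $\Phi_{\bar i}$ and $\Phi_{\overline{ij}}$ be the same product with the indicated factors omitted. The outcome probability and its derivatives are
\begin{equation}\label{eq:prob}
p_y=\bra\Phi R\ket\Phi/\N,\qquad\partial_ip_y=-n\,\mathrm{Im}\bra\Phi R\ket{\phi_i'\otimes\Phi_{\bar i}}/\N.
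\end{equation}
Fix a sensor $i$ and write $\phi,\phi'$ for $\phi_i,\phi_i'$. For vectors $\alpha,\beta\in B_i$, let $Q[\alpha,\beta]=(I\otimes\bra\alpha)Q(I\otimes\ket\beta)$, which is an operator on $A_i$. We define three more operators on $A_i$:
\begin{align}
\Sigma_i&=\|\phi\|^2+Q[\phi,\phi],\\
W_i&=i\,\mathrm{Im}\langle\phi|\phi'\rangle+Q[\phi,\phi']-\|\phi\|^2e,\\
\mathcal C_i&=\|\phi'\|^2\Big(1+\frac{2e^2}{\kappa}\Big)+Q[\phi',\phi']+\frac12Q[\phi,\phi]-\frac{Q[\phi',\phi]\,e+e\,Q[\phi,\phi']}{\kappa}+e\Big(\|\phi\|^2-\frac{Q[\phi,\phi]}{\kappa}\Big)e.
\end{align}
Both $W_i$ and $\mathcal C_i$ are real-linear functions of $\Pi_i$. At $\Pi_i=I$, the operators $\ket\phi\bra\phi$, $\ket{\phi'}\bra\phi$ and $\ket{\phi'}\bra{\phi'}$ become $M_i$, $T_i$ and $K_i^\dagger h_i^2K_i\leq M_i$, respectively. Since $\Tr T_i$ is real, we get
\begin{equation}\label{eq:atI}
W_i(I)=e-e=0,\qquad
\mathcal C_i(I)\leq1+\frac32w+e\Big(1-\frac w\kappa\Big)e\leq\frac{\kappa+6}{4}(1+w),
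\end{equation}
where the last step is Lemma~\ref{lem:basic}(b). The central estimate is the following.

\begin{lemma}\label{lem:pointwise}
If $\phi\neq0$, then $W_i^\dagger\Sigma_i^{-1}W_i\leq\mathcal C_i$. If $\phi=0$, then $W_i=0$ and $\mathcal C_i\geq0$.
\end{lemma}
\begin{proof}
The case $\phi=0$ is immediate. Otherwise, put $\nu=\|\phi\|$, $\gamma=\mathrm{Im}\langle\phi|\phi'\rangle/\nu$ and $P=Q[\phi,\phi]/\nu^2$. Then $|\gamma|\leq\|\phi'\|$, and $0\leq P\leq\kappa-1$ by Eqn.~\ref{eq:kappa}. Consider the block columns
\begin{equation}
G=\begin{pmatrix}\nu I\\ Q^{1/2}(I\otimes\ket\phi)\end{pmatrix},\qquad
J=\begin{pmatrix}i\gamma-\nu(1-P/\kappa)e\\ Q^{1/2}\big[I\otimes\ket{\phi'}-(I\otimes\ket\phi)\,e/\kappa\big]\end{pmatrix}.
\end{equation}
Direct multiplication gives $G^\dagger G=\Sigma_i$ and $G^\dagger J=W_i$. Since $G(G^\dagger G)^{-1}G^\dagger$ is a projector,
\begin{align}
W_i^\dagger\Sigma_i^{-1}W_i\leq J^\dagger J
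={}&\gamma^2+\frac{i\gamma\nu}{\kappa}(eP-Pe)+Q[\phi',\phi']-\frac{Q[\phi',\phi]\,e+e\,Q[\phi,\phi']}{\kappa}\nonumber\\
&+\nu^2e\Big[\Big(1-\frac P\kappa\Big)^2+\frac{P}{\kappa^2}\Big]e.
\end{align}
The square bracket is at most $1-P/\kappa$, because $P(P+1)\leq\kappa P$. For the commutator we use $C^\dagger D+D^\dagger C\leq\frac12C^\dagger C+2D^\dagger D$ with $C=\nu P^{1/2}$ and $D=-i\gamma P^{1/2}e/\kappa$. This gives
\begin{equation}
\frac{i\gamma\nu}{\kappa}(eP-Pe)\leq\frac12\nu^2P+\frac{2\gamma^2}{\kappa^2}ePe\leq\frac12Q[\phi,\phi]+\frac{2\|\phi'\|^2}{\kappa}e^2.
\end{equation}
Collecting terms and using $\gamma^2\leq\|\phi'\|^2$ yields $\mathcal C_i$.
\end{proof}

Now define $\xi_i=\Sigma_i^{-1}W_i\Phi$, where the operator acts on $A_i$, and set $\xi_i=0$ if $\phi_i=0$. Contracting $B_i$ first, we have
\begin{equation}
\bra\Phi R\ket{\xi_i}=\bra{\Phi_{\bar i}}W_i\otimes R_{\bar i}\ket{\Phi_{\bar i}},\qquad
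\bra\Phi R\ket{\phi_i'\otimes\Phi_{\bar i}}=\bra{\Phi_{\bar i}}\big(\langle\phi|\phi'\rangle+Q[\phi,\phi']\big)\otimes R_{\bar i}\ket{\Phi_{\bar i}}.
\end{equation}
The two operators on $A_i$ differ by $\mathrm{Re}\langle\phi|\phi'\rangle+\|\phi\|^2e$, which is Hermitian. The imaginary parts therefore agree, and Eqn.~\ref{eq:prob} becomes $\partial_ip_y=-n\,\mathrm{Im}\bra\Phi R\ket{\xi_i}/\N$. The Cauchy-Schwarz inequality for the inner product defined by $R$ then gives
\begin{equation}
u^T\F u=\sum_{y:\,p_y>0}\frac{(\partial_up_y)^2}{p_y}\leq n^2u^T\Gamma u,\qquad\Gamma_{ij}=\frac1\N\sum_y\mathrm{Re}\bra{\xi_i^y}R\ket{\xi_j^y}.
\end{equation}

For unlinked $i,j$, contracting $B_i$ and $B_j$ cancels both inverses:
\begin{equation}
\bra{\xi_i}R\ket{\xi_j}=\bra{\Phi_{\overline{ij}}}W_i^\dagger\otimes W_j\otimes R_{\overline{ij}}\ket{\Phi_{\overline{ij}}}.
\end{equation}
This is real-linear in every $\Pi_k$, so its sum over $y$ vanishes by Eqn.~\ref{eq:atI}. On the diagonal, Lemma~\ref{lem:pointwise} gives $\bra{\xi_i}R\ket{\xi_i}\leq\bra{\Phi_{\bar i}}\mathcal C_i\otimes R_{\bar i}\ket{\Phi_{\bar i}}$, and the right side is again real-linear in every $\Pi_k$. Hence
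\begin{equation}
\Gamma_{ii}\leq\langle\mathcal C_i(I)\rangle_i\leq\frac{\kappa+6}{4}\langle1+w\rangle_i=\frac{\kappa+6}{4}.
\end{equation}
Lemma~\ref{lem:basic}(a) now proves Eqn.~\ref{eq:main} with $g_i=(\kappa_i+6)/4$.

\subsection{Signals applied in several slices}\label{app:slices}
In slice $l$, let sensor $i$ apply a generator of spectral width at most $n_{i,l}$, where these numbers are fixed in advance and $\sum_ln_{i,l}\leq n$. The generators and the operations between slices may depend on earlier outcomes. Links that arrive late can be treated as present from the start.

For each complete record of outcomes, the derivative with respect to $x_i$ is a sum over $l$ of terms with the normalized generator $h_{i,l}$ inserted at slice $l$. We define $\xi_{i,l}$ as above, taking $K$ to be the product of the Kraus operators before slice $l$, and $\chi_j$ to be the final measurement vector pulled back through the later ones. The vector $\Phi$ does not depend on $l$, up to the rescaling of $K$, which we undo. Likewise, we define $\Xi_{i,l}$ as above and multiply it on the left by the later Kraus operators.

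Once the record before slice $l$ is fixed, the later operations form a complete instrument with product Kraus operators. The single-slice estimate thus bounds the squared norm of $\xi_{i,l}$ or $\Xi_{i,l}$ by $g_i$ times the weight of that record. Summing over records gives $g_i\N$.

Now let $i,j$ be unlinked and $l\leq l'$, and fix the record before slice $l'$. In the separable case, $W_{i,l}$ is still real-linear in the measurement element pulled back to slice $l'$. The sum over later outcomes therefore produces the factor $W_{j,l'}(I)=0$. In the joint case, this sum removes the later Kraus operators, and the trace over $B_j$ produces the factor $N_{j,l'}=0$. All cross terms between unlinked sensors thus vanish.

Finally, we take $\xi_i=\sum_l(n_{i,l}/n)\xi_{i,l}$, and similarly for $\Xi_i$. The triangle inequality gives $\Gamma_{ii}\leq g_i$, and $\F\leq n^2\Gamma$ follows as before. This completes the proof of Theorem~\ref{thm:upper}.\qed

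\section{Details for the protocol}\label{app:protocol}
\subsection{Proof of Proposition~\ref{prop:protocol}}
\begin{proof}
Teleportation through a Bell-diagonal pair is a Pauli channel~\cite{bdsw}. In our case it multiplies $X$ by $b$ and $Z$ by $c$.

Let $\mathcal S$ be the set of successful sensors and $k=|\mathcal S|$. If $k=0$, the run gives no information. Otherwise the relay chooses an integer $2\leq\ell\leq k+1$ and prepares
\begin{equation}
\ket\zeta=\frac1{\sqrt\ell}\sum_{j=j_0}^{j_0+\ell-1}\ket{D_j},\qquad j_0=\Big\lfloor\frac{k-\ell+1}{2}\Big\rfloor,
\end{equation}
where $\ket{D_j}$ is the $k$-qubit Dicke state with $j$ excitations. In this state $S=\sum_iZ_i$ has variance $(\ell^2-1)/3$. For $j_0\leq j\leq j_0+\ell-2$ we have
\begin{equation}
\bra{D_{j+1}}\sum_iX_i\ket{D_j}=\sqrt{(j+1)(k-j)}\geq\frac{k-\ell+2}{2}.
\end{equation}
By permutation symmetry, all $\langle X_i\rangle$ are equal, and they are at least $\beta=(1-1/\ell)\,[1-(\ell-2)/k]$.

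The relay teleports one qubit to each sensor in $\mathcal S$. The sensor maps the eigenstates of $Y$ to $\ket0^{\otimes n}$ and $\ket1^{\otimes n}$, so that the signal acts as $e^{-inx_iY/2}$. It then undoes this map and measures $Z$. At $x=0$,
\begin{equation}
|\partial_u\langle S\rangle|\geq n|b|\beta\,\Big|\sum_{i\in\mathcal S}u_i\Big|,\qquad\mathrm{Var}(S)=k(1-c^2)+c^2\,\frac{\ell^2-1}{3}.
\end{equation}
The Fisher information in direction $u$, given $\mathcal S$, is at least $(\partial_u\langle S\rangle)^2/\mathrm{Var}(S)$. Given $k$, the set $\mathcal S$ is uniformly distributed. If $\sum_iu_i=\sqrt d$, then $\sum_{i\in\mathcal S}u_i$ has mean $k/\sqrt d$, so its mean square is at least $k^2/d$. Therefore
\begin{equation}\label{eq:avg}
\eta\geq\frac1d\,\mathbb E\left[\frac{b^2\beta^2k^2}{k(1-c^2)+c^2(\ell^2-1)/3}\right],
\end{equation}
where $k$ is binomial with mean $pd$, and the term $k=0$ is zero.

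For $\ell=2$ we have $\beta=1/2$, and the expression in brackets is convex in $k$. Jensen's inequality then gives Eqn.~\ref{eq:finite}. For the limit, take $\ell=\max\{2,\lceil k^{1/3}\rceil\}$. As $d\to\infty$ we have $k/d\to p$, $\beta\to1$ and $\ell^2/k\to0$ in probability. Fatou's lemma applied to Eqn.~\ref{eq:avg} gives $\liminf\eta\geq pb^2/(1-c^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:werner}}
\begin{proof}
The upper bounds follow from Eqn.~\ref{eq:harmonic} with $\Delta_i=0$ and $\kappa_i=r^m$, together with $\eta\leq d$.

For the lower bounds, suppose both sides of the parity check obtain the string $z\in\{0,1\}^{m-1}$. Each side has then applied $\ket0\bra{0,z}+\ket1\bra{1,\bar z}$, where the bar denotes the bitwise complement. The Werner state is invariant under $X\otimes X$, so the unnormalized output is the entrywise $m$-th power of $\rho$,
\begin{equation}
\frac{1}{(2r+2)^m}\begin{pmatrix}r^m&0&0&(r-1)^m\\0&1&0&0\\0&0&1&0\\(r-1)^m&0&0&r^m\end{pmatrix}.
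\end{equation}
This state is Bell-diagonal, and summing over the $2^{m-1}$ strings gives Eqn.~\ref{eq:pbc}. In particular, $pb=V^m$ and $1-c^2=4r^m/(r^m+1)^2\leq4r^{-m}$. Eqn.~\ref{eq:finite} then gives $\eta\geq V^{2m}/(16r^{-m}+4/d)$, which implies the lower bound in Eqn.~\ref{eq:sandwichd}. The limit $pb^2/(1-c^2)$ equals the left side of Eqn.~\ref{eq:sandwich}.
\end{proof}

\section{Proof of Theorem~\ref{thm:class}}\label{app:class}
\subsection{Kernel with a product vector}
After local unitaries we may assume $\rho\ket{01}=0$. We claim that $\rho_{00,11}\neq0$. If it were zero, the only possible nonzero off-diagonal entries would be $\rho_{00,10}$, $\rho_{10,11}$ and their conjugates. Transposing the second qubit would then only conjugate $\rho_{10,11}$, which a phase on $\ket{11}$ undoes. The partial transpose would be positive, and a two-qubit state with this property is separable~\cite{horodecki96}. This contradicts our assumption.

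We now use a two-copy parity check of the kind in Ref.~\cite{bdsw}. The sensor and the relay both flip their qubit of the second copy, and then both apply the filter $\ket0\bra{00}+\ket1\bra{11}$. The unnormalized output has entries $\rho_{\alpha\beta,\alpha'\beta'}\,\rho_{\bar\alpha\bar\beta,\bar\alpha'\bar\beta'}$. Its rows $01$ and $10$ vanish, so it equals
\begin{equation}
\rho_{00,00}\,\rho_{11,11}\big(\ket{00}\bra{00}+\ket{11}\bra{11}\big)+|\rho_{00,11}|^2\big(\ket{00}\bra{11}+\ket{11}\bra{00}\big).
\end{equation}
This is a Bell-diagonal pair with $c=1$ and $pb=2|\rho_{00,11}|^2$. Eqn.~\ref{eq:finite} gives $\eta\geq|\rho_{00,11}|^4d$, which proves (a).

\subsection{Kernel without a product vector}
We first show that $\rho$ is a real linear combination of projectors onto product vectors in its range. A two-qubit vector is a product exactly when its coefficient matrix has zero determinant, so every two-dimensional subspace contains a nonzero product vector. The kernel is thus either zero or spanned by one entangled vector.

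If the kernel is zero, the claim holds because product projectors span all Hermitian operators. Otherwise the kernel is the image of the singlet under an invertible operator on the first qubit, and the range is the image of the symmetric subspace under another such operator. The projectors onto vectors $\ket{a,a}$ span the Hermitian operators on the symmetric subspace. Indeed, if $\bra{a,a}O\ket{a,a}$ vanishes as a polynomial in $a$ and $\bar a$, then all its coefficients vanish, and so does $O$ on that subspace. The claim follows.

We may therefore write $\rho=\sum_kq_k\ket{a_k,b_k}\bra{a_k,b_k}$ as a finite sum with real $q_k$. All these vectors lie in the range of $\rho$, so $\sum_k|q_k|\ket{a_k,b_k}\bra{a_k,b_k}\leq\lambda\rho$ for some $\lambda\geq1$. Taking tensor products over the links of sensor $i$, and reusing the notation, we obtain
\begin{equation}
R_i=\sum_kq_k\ket{a_k,b_k}\bra{a_k,b_k},\qquad\sum_k|q_k|\ket{a_k,b_k}\bra{a_k,b_k}\leq\lambda^{m_i}R_i,
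\end{equation}
with $a_k\in A_i$ and $b_k\in B_i$. We now define
\begin{equation}
L_i=\sum_kq_k\,\frac{\bra{b_k}T_i\ket{b_k}}{\bra{b_k}M_i\ket{b_k}}\,\ket{a_k,b_k}\bra{a_k,b_k},
\end{equation}
where $0/0$ is read as $0$. Each ratio lies in $[-1,1]$ because $-M_i\leq T_i\leq M_i$. By construction, $L_i$ is supported on the range of $R_i$ and $\Tr_{B_i}[M_iL_i]=\Tr_{B_i}[T_iR_i]$, so Lemma~\ref{lem:joint} applies.

Moreover, $-\lambda^{m_i}R_i\leq L_i\leq\lambda^{m_i}R_i$, which means $\|E_i\|\leq\lambda^{m_i}$. The triangle inequality for the Hilbert-Schmidt norm gives $\Gamma_{ii}\leq(1+\lambda^{m_i})^2\leq4\lambda^{2m_i}$. By Lemma~\ref{lem:basic}(a) and App.~\ref{app:slices}, Eqn.~\ref{eq:main} holds with $g_i=4\lambda^{2m_i}$. The averaging that led to Eqn.~\ref{eq:average} then gives $\eta\leq4(\bar m+1)\lambda^{2\bar m}$. In particular, $\eta=\Omega(d)$ forces $\bar m=\Omega(\log d)$.

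For sufficiency we use two known facts. First, every entangled two-qubit state is distillable~\cite{horodecki97}. After twirling, a fixed number of copies therefore deterministically yields a Werner pair with any prescribed infidelity $\epsilon>0$. Second, for some $\delta>0$ and all large $N$, there are quantum codes that encode one qubit into $N$ with distance at least $\delta N$~\cite{calderbank}.

Take $\epsilon<\delta/4$, and teleport an encoded half of a Bell pair through $N$ distilled pairs. Each qubit independently suffers a Pauli error with probability $\epsilon$, so decoding fails with probability $e^{-\Omega(N)}$ by Hoeffding's inequality. With $N=O(\log d)$ and a final twirl, each sensor obtains a pair with $p=1$, $b=c$ and $1-c^2\leq1/d$. Eqn.~\ref{eq:finite} gives $\eta\geq(d-1)/8$, which proves (b).\qed

\twocolumngrid

\end{document}
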